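\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Variance bounds and norm bounds for commutators,\\ with elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audenaert (Linear Algebra Appl.\ \textbf{432} (2010) 1126--1143) identified the
largest variance of a matrix with its squared radius, bounded the Cartesian radius
by the two largest singular values, and deduced a stronger form of the
B\"ottcher--Wenzel commutator inequality. We give short, self-contained proofs of
these results.

The starting point is a regrouping of the commutator into two terms, each a sum of
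two matrices that are orthogonal for the real Frobenius inner product. With it, the
B\"ottcher--Wenzel inequality for complex matrices follows from Pythagoras' theorem,
the triangle inequality and a shift by a scalar. The variance bounds and the
stronger inequality need one further perturbation argument and a projection of rank
two.
\end{abstract}

\section{Variance bounds for a real random variable}\label{sec:real}

Suppose a random variable takes the values $x_1,\ldots,x_n$ with probabilities
$p_1,\ldots,p_n$, and has mean $\mu$ and variance $V$. For every constant $c$,
\begin{equation}\label{eq:scalar}
\sum_i p_i|x_i-c|^2=V+|\mu-c|^2 .
\end{equation}
Each choice of a centre $c$ therefore gives a bound $V\le\max_i|x_i-c|^2$. For real
values between $m$ and $M$, the midpoint gives the bound $V\le(M-m)^2/4$ of Murthy
and Sethi \cite{ms}. We will use this choice of centre in the following form.

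\begin{lemma}\label{lem:mid}
For real numbers $x_1,\ldots,x_n$, $n\ge2$, there is a real $c$ such that
$\max_i(x_i-c)^2\le\frac12\sum_ix_i^2$.
\end{lemma}

\begin{proof}
Order the numbers increasingly and take $c=(x_1+x_n)/2$. The maximum is then
$(x_n-x_1)^2/4\le(x_1^2+x_n^2)/2$.
\end{proof}

Audenaert \cite{aud} carried these variance bounds over to matrices. In the notation
of sections \ref{sec:notations} and \ref{sec:nonnormal}, his main results form the
chain
\begin{equation}\label{eq:main}
\frac{\|[X,Y]\|_2^2}{4\|X\|_2^2}
\;\le\;\max_\rho\var_{C,\rho}(Y)
\;=\;r_C(Y)^2
\;\le\;\frac{\sigma_1(Y)^2+\sigma_2(Y)^2}{2},
\end{equation}
valid for all complex square matrices $X\ne0$ and $Y$ of the same size. The maximum
is attained at a density matrix of rank 1, and the middle equality also holds for
the left and right variances. Our purpose is to prove all of this by simpler means.

Section \ref{sec:commutator} recalls the B\"ottcher--Wenzel inequality and its known
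proofs, and section \ref{sec:proof} gives ours. Section \ref{sec:normal} is a short
digression on complex random variables and normal matrices. The chain
(\ref{eq:main}) is proved in section \ref{sec:nonnormal}, using only section
\ref{sec:proof}.

\section{Notations}\label{sec:notations}

All matrices are complex and $n\times n$, with $n\ge2$. We write $\id$ for the
identity, $e^{ij}$ for the matrix units, and
$\sigma_1(Y)\ge\cdots\ge\sigma_n(Y)$ for the singular values of $Y$. The Schatten
norms are $\|Y\|_p=(\sum_i\sigma_i(Y)^p)^{1/p}$, so that $\|\cdot\|_2$ is the
Frobenius norm and $\|\cdot\|_\infty$ the operator norm. Both $\|ST\|_2$ and
$\|TS\|_2$ are at most $\|S\|_\infty\|T\|_2$. Two Ky Fan norms will occur:
\[
\|Y\|_{(2)}=\sigma_1(Y)+\sigma_2(Y),\qquad
\|Y\|_{(2),2}=\sqrt{\sigma_1(Y)^2+\sigma_2(Y)^2}.
\]
The Cartesian decomposition of $Y$ is $Y=A+iB$ with $A$ and $B$ Hermitian. It
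satisfies
\[
(Y^*Y+YY^*)/2=A^2+B^2,\qquad \|Y\|_2^2=\|A\|_2^2+\|B\|_2^2 .
\]
A density matrix is a positive semidefinite matrix of trace 1. The letter $\rho$
always denotes one.

\section{Commutator bounds}\label{sec:commutator}

The obvious estimate for the commutator $[X,Y]=XY-YX$ is
$\|[X,Y]\|_2\le2\|X\|_2\|Y\|_2$. B\"ottcher and Wenzel \cite{bw1} conjectured, for
real matrices, that the factor 2 can be lowered to $\sqrt2$.

\begin{theorem}[B\"ottcher--Wenzel inequality]\label{th:bw}
For all complex matrices $X$ and $Y$,
\[
\|[X,Y]\|_2\le\sqrt2\,\|X\|_2\|Y\|_2 .
\]
\end{theorem}

The pair $X=e^{21}$, $Y=e^{12}$ gives equality. The real case was settled by Vong
and Jin \cite{vj} and by Lu \cite{lu1}, and the complex case by B\"ottcher and
Wenzel \cite{bw2}.

The shortest proofs known to us follow one of two routes. Audenaert \cite{aud}
combines a trace identity with the Cauchy--Schwarz inequality to reach the variance
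of $Y$ in a density matrix built from $X$, and then applies the Murthy--Sethi bound
to $A$ and $B$. Lu \cite{lu2} and Ge, Li, Lu and Zhou \cite{gllz} use the fact that
the largest eigenvalue of the map $X\mapsto[Y^*,[Y,X]]$ is at least double, and
compare it with the second eigenvalue of an auxiliary operator whose spectrum is
computed from the singular values of $Y$. The second route also allows $\|Y\|_2$ to
be replaced by $\|Y\|_{(2),2}$ (see \cite{lu2}, and \cite{wenzel} for this
refinement), but does not address the variance bounds in (\ref{eq:main}). A recent
proof by Fox \cite{fox} analyses the Hessian at a maximum and extends to all complex
simple Lie algebras.

The proof in the next section needs no auxiliary operator, multiplicity argument,
singular value decomposition or density matrix.

\section{A short proof of Theorem \ref{th:bw}}\label{sec:proof}

Write $Y=A+iB$, and pair left multiplication by each Hermitian part with right
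multiplication by the \emph{other} one:
\begin{equation}\label{eq:regroup}
YX-XY=(AX-iXB)+i\,(BX+iXA).
\end{equation}
The inner product of $AX$ and $XB$ is $\trace[(X^*AX)B]$, which is real because
$X^*AX$ and $B$ are Hermitian. Hence $\|AX-iXB\|_2^2=\|AX\|_2^2+\|XB\|_2^2$, and
likewise for the second bracket. By the triangle inequality,
\begin{align}
\|[X,Y]\|_2
&\le\sqrt{\|AX\|_2^2+\|XB\|_2^2}+\sqrt{\|BX\|_2^2+\|XA\|_2^2}\label{eq:key}\\
&\le2\,\|X\|_2\sqrt{\|A\|_\infty^2+\|B\|_\infty^2}.\label{eq:op}
\end{align}
Lemma \ref{lem:mid}, applied to the eigenvalues of $A$ and of $B$, gives real
$\alpha$ and $\beta$ with
\begin{equation}\label{eq:centre}
\|A-\alpha\id\|_\infty^2+\|B-\beta\id\|_\infty^2
\le\tfrac12\|A\|_2^2+\tfrac12\|B\|_2^2=\tfrac12\|Y\|_2^2 .
\end{equation}
Now apply (\ref{eq:op}) to $Y-(\alpha+i\beta)\id$, which has the same commutator
with $X$ as $Y$ does. This proves the theorem. \qed

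\medskip
\noindent\textbf{Remark.}
The closest earlier argument is Audenaert's, from which we have kept the Cartesian
decomposition and the use of the range of each Hermitian part. Subtracting a scalar
before estimating a commutator is an old device; see Stampfli \cite{stampfli}. The
step we have not seen elsewhere is (\ref{eq:regroup}). It also explains the trace
identity of \cite{aud}: the two summands on the right of (\ref{eq:regroup}) have
difference $Y^*X+XY^*$, and that identity is their parallelogram law.

\section{Complex random variables and normal matrices}\label{sec:normal}

The radius of a list $x=(x_1,\ldots,x_n)$ of complex numbers is
$r(x)=\min_{y\in\C}\max_i|x_i-y|$. Identity (\ref{eq:scalar}) holds for complex
values too, so a random variable with these values has variance at most $r(x)^2$.
The norm bound on the radius in \cite[Theorem 4]{aud} was obtained by planar
geometry, and an algebraic proof was asked for there. An explicit centre provides
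one.

\begin{theorem}\label{th:vec}
Let $d_1(z)\ge d_2(z)$ be the two largest of the numbers $|x_i-z|$. For every
$p\ge1$,
\[
r(x)=\min_{z\in\C}\left(\frac{d_1(z)^p+d_2(z)^p}{2}\right)^{1/p}.
\]
\end{theorem}

\begin{proof}
The power mean lies between $(d_1(z)+d_2(z))/2$ and $d_1(z)$, and
$\min_zd_1(z)=r(x)$. It is therefore enough to show that
$r(x)\le(d_1(z)+d_2(z))/2$ for each $z$. After translating, rotating and
relabelling, we have $z=0$, $x_1=d_1$ and $|x_j|\le d_2$ for $j\ge2$. Take
$y=(d_1-d_2)/2$. Then $|x_1-y|=(d_1+d_2)/2$, and
$|x_j-y|\le d_2+y=(d_1+d_2)/2$ for $j\ge2$.
\end{proof}

For a normal matrix $Y$, let $r(Y)$ be the radius of its list of eigenvalues, and
put $F=e^{11}+e^{22}$. For every unitarily invariant norm we obtain the bounds of
\cite[Theorem 8]{aud}:
\[
r(Y)\le\tfrac12\|Y\|_{(2)}\le|||Y|||\,/\,|||F|||.
\]
The first is Theorem \ref{th:vec} with $p=1$ and $z=0$. For the second, note that
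$\frac12\|Y\|_{(2)}F$ is the average of
$\diag(\sigma_1,\sigma_2,\sigma_3,\ldots,\sigma_n)$ and
$\diag(\sigma_2,\sigma_1,-\sigma_3,\ldots,-\sigma_n)$, where
$\sigma_i=\sigma_i(Y)$. Both of these matrices have norm $|||Y|||$.

\section{Quantum variance of general matrices}\label{sec:nonnormal}

Following \cite{aud}, define the left, right and Cartesian moduli of $Y$ as the
positive semidefinite matrices with
\[
|Y|_L^2=Y^*Y,\qquad|Y|_R^2=YY^*,\qquad|Y|_C^2=(Y^*Y+YY^*)/2 .
\]
Let $\bullet$ stand for any of $L$, $R$, $C$. The corresponding variance and radius
are
\[
\var_{\bullet,\rho}(Y)=\trace[\rho|Y|_\bullet^2]-|\trace[\rho Y]|^2,\qquad
r_\bullet(Y)=\min_{y\in\C}\big\|\,|Y-y\id|_\bullet\big\|_\infty .
\]
In all three cases $|Y-y\id|_\bullet^2=|Y|_\bullet^2-\bar yY-yY^*+|y|^2\id$, which
gives the matrix form of (\ref{eq:scalar}):
\begin{equation}\label{eq:matrix}
\trace[\rho|Y-y\id|_\bullet^2]=\var_{\bullet,\rho}(Y)+|\trace[\rho Y]-y|^2 .
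\end{equation}
So the variance is the minimum of the left-hand side over $y$. In particular, it is
unchanged when a multiple of $\id$ is added to $Y$, and
\begin{equation}\label{eq:easy}
\var_{\bullet,\rho}(Y)\le r_\bullet(Y)^2 .
\end{equation}

\subsection{Variance and radius}

\begin{theorem}[{\cite[Theorem 9]{aud}}]\label{th:dual}
For every matrix $Y$ and each of the three moduli,
\[
\max_\rho\var_{\bullet,\rho}(Y)=r_\bullet(Y)^2 .
\]
The maximum is attained at $\rho=\psi\psi^*$ for some unit vector $\psi$, and the
minimum defining $r_\bullet(Y)$ is attained at $y=\psi^*Y\psi$.
\end{theorem}

\begin{proof}
Let $v$ be the maximal variance. In the compact set of density matrices attaining
it, choose $\rho$ with $\trace\rho^2$ as large as possible. Shift $Y$ so that
$\trace[\rho Y]=0$, and put $H=|Y|_\bullet^2$, so that $v=\trace[\rho H]$. Whenever
$\rho+D$ is a density matrix,
\begin{equation}\label{eq:perturb}
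\var_{\bullet,\rho+D}(Y)=v+\trace[DH]-|\trace[DY]|^2\le v .
\end{equation}

First take $D=t(\phi\phi^*-\rho)$, with $\phi$ a unit vector and $0<t\le1$. Then
(\ref{eq:perturb}) reads $\phi^*H\phi-v\le t\,|\phi^*Y\phi|^2$. Letting $t\to0$
gives $\|H\|_\infty\le v$. Together with (\ref{eq:easy}), this shows that
$v=r_\bullet(Y)^2$ and that $y=0=\trace[\rho Y]$ is an optimal centre.

Now suppose $\rho$ has rank at least 2. The Hermitian matrices $D$ with range inside
that of $\rho$ form a real space of dimension at least 4, so the three real linear
equations $\trace D=0$, $\trace[DY]=0$ have a solution $D\ne0$ in it. Scale $D$ so
that both $\rho\pm D$ are density matrices. By (\ref{eq:perturb}) their variances
$v\pm\trace[DH]$ are at most $v$, hence equal to $v$. But the two numbers
$\trace(\rho\pm D)^2$ have average $\trace\rho^2+\trace D^2>\trace\rho^2$, contrary
to the choice of $\rho$. So $\rho$ has rank 1.
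\end{proof}

For $Y=\diag(x_1,\ldots,x_n)$, the diagonal of $\rho$ runs through all probability
distributions. The theorem then says that the bound $r(x)^2$ of section
\ref{sec:normal} is attained, which is \cite[Theorem 3]{aud}.

\medskip
\noindent\textbf{Remark.}
The proof in \cite{aud} rests on Kakutani's minimax theorem, the Toeplitz--Hausdorff
theorem, and a lemma locating the optimal centre in the numerical range. None of
these is used above. For the left modulus, other proofs were given by Bhatia and
Sharma \cite{bs} and, through Birkhoff--James orthogonality, by Bhattacharyya and
Grover \cite{bg}. Each of our two perturbations has a precedent. Suzuki
\cite[Section 2.2]{suzuki} uses the first-order condition for a weighted variance,
followed by the Toeplitz--Hausdorff theorem. The dimension count is the standard
rank bound for extreme density matrices under linear constraints, which L\'eka
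\cite[Section 2.2]{leka} applied to central moments.

\subsection{Radius compared to matrix norms}

\begin{theorem}[{\cite[Theorems 10 and 12]{aud}}]\label{th:norm}
For every matrix $Y$,
\[
r_C(Y)\le r_L(Y)=r_R(Y)\le\|Y\|_\infty,\qquad
r_C(Y)\le\frac1{\sqrt2}\,\|Y\|_{(2),2}.
\]
\end{theorem}

\begin{proof}
The first chain holds because $\|Z^*Z\|_\infty=\|ZZ^*\|_\infty=\|Z\|_\infty^2$ for
$Z=Y-y\id$, and because $y=0$ is an admissible centre.

For the last inequality, observe that (\ref{eq:centre}) already gives
$r_C(Z)^2\le\frac12\|Z\|_2^2$ for every matrix $Z$: if $Z=A+iB$, then
$|Z-(\alpha+i\beta)\id|_C^2=(A-\alpha\id)^2+(B-\beta\id)^2$. We apply this to a part
of $Y$ of rank at most 2. Take $\psi$ from Theorem \ref{th:dual}, so that
\[
r_C(Y)^2=\var_{C,\psi\psi^*}(Y)
=\tfrac12\big(\|Y\psi\|^2+\|Y^*\psi\|^2\big)-|\psi^*Y\psi|^2 .
\]
Let $P$ be the orthogonal projection onto the span of $\psi$ and $Y\psi$. Since
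$PY\psi=Y\psi$ and $(PY)^*\psi=Y^*\psi$, this variance does not change when $Y$ is
replaced by $PY$. By (\ref{eq:easy}),
\[
r_C(Y)^2\le r_C(PY)^2\le\tfrac12\|PY\|_2^2\le\tfrac12\|Y\|_{(2),2}^2 ,
\]
where the last step holds because $PY$ has rank at most 2 and
$\sigma_i(PY)\le\sigma_i(Y)$.
\end{proof}

The projection $P$ is a basis-free form of the passage to two rows of $Y$ in
\cite{aud}.

\subsection{Application to commutator bounds}

The remaining link in (\ref{eq:main}) comes from (\ref{eq:key}).

\begin{theorem}\label{th:comm}
Let $X\ne0$ and $Y$ be complex matrices, and put
$\rho=(X^*X+XX^*)/(2\|X\|_2^2)$. Then
\[
\|[X,Y]\|_2\le2\|X\|_2\sqrt{\var_{C,\rho}(Y)}
\le2\|X\|_2\,r_C(Y)\le\sqrt2\,\|X\|_2\|Y\|_{(2),2}.
\]
\end{theorem}

\begin{proof}
Shift $Y$ so that $\trace[\rho Y]=0$, which changes neither the commutator nor the
variance. Squaring (\ref{eq:key}) and using $(a+b)^2\le2(a^2+b^2)$ gives
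\[
\|[X,Y]\|_2^2\le2\trace[(XX^*+X^*X)(A^2+B^2)]=4\|X\|_2^2\var_{C,\rho}(Y).
\]
The other two inequalities are (\ref{eq:easy}) and Theorem \ref{th:norm}, applied to
the original $Y$.
\end{proof}

\begin{corollary}[{\cite[Corollaries 4 and 5]{aud}}]
For all matrices $X$ and $Y$ and all $p\ge1$,
\[
r_C(Y)\le2^{-\min(1/2,\,1/p)}\|Y\|_p,\qquad
\|[X,Y]\|_2\le2^{\max(1/2,\,1-1/p)}\|X\|_2\|Y\|_p .
\]
Both constants are sharp.
\end{corollary}

\begin{proof}
We have $\|Y\|_{(2),2}\le\|Y\|_p$ for $p\le2$, and
$\|Y\|_{(2),2}\le2^{1/2-1/p}\|Y\|_p$ for $p\ge2$ by the power mean inequality.
Insert these in Theorems \ref{th:norm} and \ref{th:comm}. The commutator bound is an
equality for $X=e^{21}$, $Y=e^{12}$ if $p\le2$, and for $X=e^{12}$,
$Y=e^{11}-e^{22}$ if $p\ge2$. Since $\|[X,Y]\|_2\le2\|X\|_2\,r_C(Y)$, the same
matrices $Y$ give equality in the bound on the radius.
\end{proof}

\end{document}
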